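# Optimal Synthetic Gauge Fields for Phonons in Arrays of Trapped Ions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Modulating the trap frequencies of an ion array subjects its phonons to a synthetic magnetic field, but the Coulomb interaction also lets them tunnel between distant ions. We determine how much tunneling can be kept when all these unwanted couplings are removed. For every flux $\Phi$ per plaquette, the largest amplitude that rapid phase driving can produce in a large array is exactly $J/E(\Phi)$, where $J$ is the bare coupling and $E(\Phi)$ is the outer edge of the Hofstadter butterfly. An explicit sequence of $O(N)$ phase patterns attains this value for $N$ ions. Smooth drives approach it with a strength and a dynamical error that are independent of $N$.

*Introduction.—* An analog quantum simulator has to reproduce the intended Hamiltonian, and has to do so before noise takes over. The vibrations of ions in microtrap arrays are attractive for this purpose, since they behave as lattice bosons that can be prepared and detected site by site [1]. Bermudez, Schaetz and Porras showed that a frequency gradient and a periodic drive give these phonons a synthetic magnetic flux [2], and the underlying assisted tunneling has been observed [3]. Their scheme, however, keeps part of the dipolar coupling between distant ions, and needs a range of trap frequencies that grows with the array.

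Local phase shifts can cancel unwanted couplings [4,5], at the cost of slowing down the wanted ones. Wocjan *et al.* bounded this cost by an eigenvalue [6], but their bound cannot be attained in general. Kum *et al.* obtained an optimal pulse sequence for flux $2\pi/3$ when the native hopping links only nearest neighbors [7]. Friese *et al.* proved that the general problem is NP-hard. For $N_c$ couplings, they gave an algorithm with $O(N_c)$ pulses and an $O(\sqrt{N_c})$ approximation ratio, whose cost for the Hofstadter model saturates numerically with the lattice size [8]. To our knowledge, the optimum for a long-range array, where $N_c=N(N-1)/2$, has not been determined.

In this Letter, we determine it for every flux, rational or not, and give the driving in closed form. The argument has six steps. *i)* We derive a speed limit set by the edge of the Hofstadter spectrum [9]. *ii)* We show that on a chain, pure phases produce every nearest-neighbor coupling that positivity allows. *iii)* We reduce the square lattice to such chains, and attain the limit. *iv)* We replace the instantaneous phase shifts by a smooth, bounded drive. *v)* We bound its error without a rotating-wave approximation. *vi)* We apply the result to Aharonov-Bohm cages and other lattices.

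*i) Speed limit for driven tunneling.—* Consider $N$ ions of mass $M$ and charge $e$ on sites $\mathbf i=(i_x,i_y)$ of a square lattice with spacing $d$. In the harmonic approximation, their transverse displacements obey

$$
H(\tau)=\sum_{\mathbf i}\Big[\frac{p_{\mathbf i}^2}{2M}+\frac M2\omega_{\mathbf i}^2(\tau)q_{\mathbf i}^2\Big]+\frac{e^2}{2d^3}\sum_{\mathbf i\ne\mathbf j}\frac{q_{\mathbf i}q_{\mathbf j}}{|\mathbf i-\mathbf j|^3},\tag{1}
$$

where $\hbar=1$ and static Coulomb shifts are included in $\omega_{\mathbf i}$. Fix a reference frequency $\omega$, and let $u_{\mathbf i}$ solve $\ddot u_{\mathbf i}+\omega_{\mathbf i}^2u_{\mathbf i}=0$ with $\mathrm{Im}(u_{\mathbf i}\dot u_{\mathbf i}^*)=\omega$. We define phonon operators through $q_{\mathbf i}=(u_{\mathbf i}a_{\mathbf i}+\mathrm{H.c.})/\sqrt{2M\omega}$ and $p_{\mathbf i}=M(\dot u_{\mathbf i}a_{\mathbf i}+\mathrm{H.c.})/\sqrt{2M\omega}$. They evolve exactly under

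$$
H_{\rm c}=\sum_{\mathbf i\ne\mathbf j}J_{\mathbf{ij}}\Big[u_{\mathbf i}^*u_{\mathbf j}a_{\mathbf i}^\dagger a_{\mathbf j}+\tfrac12\big(u_{\mathbf i}^*u_{\mathbf j}^*a_{\mathbf i}^\dagger a_{\mathbf j}^\dagger+\mathrm{H.c.}\big)\Big],\tag{2}
$$

with $J_{\mathbf{ij}}=J/|\mathbf i-\mathbf j|^3$, $J_{\mathbf{ii}}=0$, and $J=e^2/(2M\omega d^3)$. For driving that is rapid compared with the tunneling, the effective hopping matrix is the time average

$$
h_{\mathbf{ij}}=J_{\mathbf{ij}}C_{\mathbf{ij}},\qquad C_{\mathbf{ij}}=\overline{u_{\mathbf i}^*u_{\mathbf j}}.\tag{3}
$$

As in Refs. [6–8], optimality refers to this average Hamiltonian.

A *phase drive* is one with $u_{\mathbf i}=e^{-i\omega\tau}z_{\mathbf i}$ and $z_{\mathbf i}=e^{-i\theta_{\mathbf i}(\tau)}$. It describes any modulation $\omega_{\mathbf i}=\omega+\dot\theta_{\mathbf i}$ that is weak and slow compared with $\omega$, including that of Ref. [2]. Phase drives have $G\equiv\max_{\mathbf i}C_{\mathbf{ii}}=1$, whereas parametric drives can have $G>1$ [10].

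Our target is $h=\lambda JK$ with $\lambda>0$ as large as possible. Here $K$ is Hermitian and links nearest neighbors only:

$$
K_{\mathbf i,\mathbf i+\hat{\mathbf x}}=X_n,\qquad K_{\mathbf i,\mathbf i+\hat{\mathbf y}}=Y_n,\qquad n=i_x+i_y.\tag{4}
$$

The choice $X_n=1$, $Y_n=e^{i\Phi n}$ is the Hofstadter model with flux $\Phi$ through every plaquette. Let $E=E(\Phi)$ be the norm of $K$ on the infinite lattice, and $E_L$ its norm on an $L\times L$ square. All such squares are gauge equivalent.

A standard localization argument relates the two norms. Set $\chi(\mathbf i)=\frac{2}{L+1}\sin\frac{\pi i_x}{L+1}\sin\frac{\pi i_y}{L+1}$ on $\{1,\dots,L\}^2$, and $\chi=0$ elsewhere. Its translates satisfy $\sum_{\mathbf r}\chi_{\mathbf r}(\mathbf i)^2=1$, and $\sum_{\mathbf r}\chi_{\mathbf r}(\mathbf i)\chi_{\mathbf r}(\mathbf j)=\cos\frac{\pi}{L+1}$ for neighboring sites. For any normalized $\psi$,

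$$
\cos\tfrac{\pi}{L+1}\,|\langle\psi|K|\psi\rangle|=\Big|\sum_{\mathbf r}\langle\chi_{\mathbf r}\psi|K|\chi_{\mathbf r}\psi\rangle\Big|\le E_L,
$$

so $E_L\ge E\cos\frac{\pi}{L+1}$.

Now suppose that a drive gives $h=\lambda JK+\delta h$, with $\sum_{\mathbf j}|\delta h_{\mathbf{ij}}|\le\epsilon J$ for all $\mathbf i$. Following Ref. [6], we use that $C$ is a Gram matrix, and hence positive semidefinite. Restrict $C$ to an $L\times L$ square of the array, and evaluate it on the lowest eigenvector of $K$ on that square. The eigenvalue is $-E_L$, because the lattice is bipartite. The diagonal of $C$ contributes at most $G$, and the entries $\delta h_{\mathbf{ij}}/J_{\mathbf{ij}}$ have absolute row sums at most $(\sqrt2L)^3\epsilon$. Therefore

$$
\lambda E(\Phi)\cos\frac{\pi}{L+1}\le G+(\sqrt2L)^3\epsilon.\tag{5}
$$

In particular, a phase drive with no unwanted couplings has $\lambda\le1/E(\Phi)$ in the limit of large arrays. White force noise acts on $a_{\mathbf i}$ with amplitude $u_{\mathbf i}^*$, and heats it at a rate proportional to $C_{\mathbf{ii}}$. Equation (5) thus also bounds the ratio of tunneling to heating for every modulation, including parametric amplification.

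The scheme of Ref. [2] can exceed $1/E$ because its $\delta h$ is large. For equal spacings, weak driving, and the phases chosen there, its Eq. (9) leaves one diagonal of each plaquette with $|\cos(\Phi/2)|/\sqrt2$ times the assisted amplitude. This is one half at $\Phi=\pi/2$.

*ii) Phase patterns on a chain.—* The obstacle to attaining Eq. (5) is the constraint $|z_{\mathbf i}|=1$. From four sites onward, some positive matrices with unit diagonal are not averages of phase patterns [11]. We now show that this never happens for tridiagonal matrices.

Take a finite positive semidefinite tridiagonal matrix with unit diagonal, and entries $c_n$ at positions $(n,n+1)$. Write it as the Gram matrix of unit vectors $g_n$. Let $\alpha_n$ be the length of the projection of $g_n$ on the span of its predecessors, and let $\beta_n=\sqrt{1-\alpha_n^2}$ be the length of the remaining component.

The vector $g_{n+1}$ is orthogonal to all predecessors of $g_n$. Its own projection therefore lies along that remaining component, and

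$$
|c_n|=\beta_n\alpha_{n+1}.\tag{6}
$$

This is the classical chain-sequence parametrization [12]. It fixes all coefficients recursively, starting from $\alpha=0$ on the first site, with $\alpha_{n+1}=0$ whenever $\beta_n=0$.

Given signs $\xi_n=\pm1$, define

$$
v_n=e^{i\gamma_n}\big(\alpha_n\xi_n+i\beta_n\xi_{n+1}\big),\qquad \gamma_{n+1}=\gamma_n+\frac\pi2+\arg c_n.\tag{7}
$$

The first $\gamma$ is arbitrary, and we set $\arg0=0$. The two terms are in quadrature, so $|v_n|=1$ for every choice of signs. The same device keeps the envelope constant in minimum-shift keying [13].

If the signs are pairwise uncorrelated, only a shared sign contributes to an average, and

$$
\overline{v_n^*v_{n+1}}=-ie^{i(\gamma_{n+1}-\gamma_n)}\beta_n\alpha_{n+1}=c_n,\qquad \overline{v_n^*v_{n'}}=0\quad(|n-n'|\ge2).\tag{8}
$$

Hence *every positive semidefinite tridiagonal matrix with unit diagonal is an average of phase patterns*.

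Few sign choices are needed. Let $\ell\ge2$ be a power of two, and let $\xi_n(s)$ be the entry in row $s$ and column $n \bmod 2\ell$ of a Hadamard matrix of order $2\ell$. The average over its rows reproduces Eq. (8) whenever $|n-n'|\le2\ell-2$.

*iii) Optimal synthetic magnetic fields.—* The gauge (4) is a form of the chiral gauge [14]. We use it because no link joins two sites with the same $n$. On functions $e^{-iki_y}f_n$, the operator $K$ acts as a tridiagonal matrix $K(k)$ with *zero diagonal* and entries

$$
K(k)_{n,n+1}=X_n+Y_ne^{-ik}.\tag{9}
$$

Fourier transformation in $i_y$ at fixed $n$ decomposes $K$ into these matrices. They depend continuously on $k$ in norm, so $\|K(k)\|\le E$ for every $k$.

It follows that $\mathbb 1+K(k)/E$ is positive semidefinite, tridiagonal, and has unit diagonal. We restrict it to an interval of $n$ that covers the array, and apply Eq. (7) with $c_n=(X_n+Y_ne^{-ik})/E$. This gives phases $v_n(k,s)$. The drive holds each of the $2\ell^2$ patterns

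$$
z_{\mathbf i}(k,s)=e^{iki_y}\,v_{i_x+i_y}(k,s),\qquad k\in\frac{2\pi}{\ell}\{0,\dots,\ell-1\},\quad s=1,\dots,2\ell,\tag{10}
$$

for the same time.

To compute $C$, let $\boldsymbol\Delta=\mathbf j-\mathbf i$ and $\Delta_n=\Delta_x+\Delta_y$. By Hermiticity we may take $\Delta_n\ge0$. Averaging over $s$ with Eq. (8), and then over $k$, gives

$$
C_{\mathbf{ij}}=\begin{cases}\delta_\ell(\Delta_y),&\Delta_n=0,\\[2pt] \big[X_n\delta_\ell(\Delta_y)+Y_n\delta_\ell(\Delta_x)\big]/E,&\Delta_n=1,\\[2pt] 0,&2\le\Delta_n\le2\ell-2.\end{cases}
$$

Here $\delta_\ell$ is one on multiples of $\ell$ and zero otherwise. The second line uses $\Delta_y-1=-\Delta_x$.

Unwanted entries with $\Delta_n=0$ require $|\boldsymbol\Delta|^2\ge2\ell^2$. Those with $\Delta_n=1$ or $\Delta_n\ge2\ell-1$ require $|\boldsymbol\Delta|^2\ge\ell^2+(\ell-1)^2$. On an array of any size and shape, we conclude that

$$
h_{\mathbf{ij}}=\frac JE\,K_{\mathbf{ij}}\qquad\text{whenever}\quad|\mathbf i-\mathbf j|^2<\ell^2+(\ell-1)^2.\tag{11}
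$$

For an $L\times L$ array and $\ell\ge L$, this covers every pair of ions, so the whole dipolar tail cancels.

Let $\lambda_{\rm opt}$ be the largest $\lambda$ for which a phase drive gives exactly $h=\lambda JK$ on that array. Equations (5) and (11) yield our main result, valid for every $\Phi$ and every $L\ge2$:

$$
\boxed{\ \frac1{E(\Phi)}\le\lambda_{\rm opt}\le\frac{1}{E(\Phi)\cos\frac{\pi}{L+1}},\qquad \lim_{L\to\infty}\lambda_{\rm opt}=\frac1{E(\Phi)}.\ }\tag{12}
$$

The known band edges [9] give the following values.

| $\Phi$ | $0$ | $\pi/2$ | $2\pi/3$ | $\pi$ |
|---|---|---|---|---|
| $E(\Phi)$ | $4$ | $2\sqrt2$ | $1+\sqrt3$ | $2\sqrt2$ |
| $1/E(\Phi)$ | $0.250$ | $0.354$ | $0.366$ | $0.354$ |

For comparison, activating four sets of disjoint links in turn gives $\lambda=1/4$, which Eq. (12) exceeds by 46% at $\Phi=2\pi/3$. Randomized rounding, of the kind used in Ref. [8], takes the phases of a complex Gaussian vector. For covariance $\mathbb 1+K/E$, and before any numerical reweighting, it gives $\lambda=\frac{\pi}{4E}\,{}_2F_1(\frac12,\frac12;2;E^{-2})$ [15]. This is about 20% below the optimum.

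The length of the sequence is also optimal up to a constant. Choosing $L\le\ell<2L$ uses fewer than $8N$ patterns, in place of the $O(N^2)$ of the general algorithm. At least $N/2$ are necessary by a rank argument [16]: each pattern contributes rank one to $C$, and at least half the eigenvalues of $K$ are nonnegative.

If a weak tail is acceptable, the length need not grow at all. For $\ell=4$, 32 patterns give the rate $J/E$ on an array of any size. Every remaining unwanted coupling then spans at least five lattice spacings, and is at most $J/125$.

*iv) Realization with a bounded drive.—* So far the phases jump instantaneously. We now build a smooth drive that still cancels the entire tail, with $\ell$ fixed independently of $N$. It combines Walsh decoupling [5] with self-refocusing pulses [17].

Place the array in the positive quadrant. For each $\sigma=0,\dots,\ell-1$, divide it into $\ell\times\ell$ tiles labeled by $\mathbf b=\lfloor(\mathbf i+(\sigma,\sigma))/\ell\rfloor$. Equation (11) holds inside every tile, and each nearest-neighbor link lies inside a tile for $\ell-1$ values of $\sigma$.

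Time is divided into cycles $m=0,1,\dots$. For any pair $\mathbf b$ of nonnegative integers, define the sign

$$
w_{\mathbf b}(m)=(-1)^{\sum_{\nu\ge0}(m_{2\nu}b_{x,\nu}+m_{2\nu+1}b_{y,\nu})},\tag{13}
$$

where $m_\nu$, $b_{x,\nu}$ and $b_{y,\nu}$ are binary digits. A cycle contains one slot of length $2\ell\tau_0$ for each triple $(\sigma,k,s)$, in a fixed order, and so lasts $T=4\ell^4\tau_0$. Each slot has two parts.

- An *idle* interval of length $2\tau_0$. Here $z_{\mathbf i}$ is $w_{\mathbf i}(m)$ times an $m$-independent phase factor. During the central $\tau_0$, this factor turns smoothly, by at most $\pi$, from the cyclically preceding pattern to the current one.
- An *active* interval, filling the rest of the slot. Here $z_{\mathbf i}=w_{\mathbf b}(m)z_{\mathbf i}(k,s)$, where $\mathbf b$ is the tile containing $\mathbf i$.

The only remaining jumps are sign changes between intervals. We spread each one over a centered window of length $\tau_0$, using a common phase $\varphi(\tau)$ that rises from $0$ to $3\pi$ and satisfies $\int e^{i\varphi}d\tau=0$.

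To obtain it, interpolate linearly through $0,\pi,2\pi,3\pi$ at fractions $0,\kappa,1-\kappa,1$ of the window. The integral is $2i\tau_0(4\kappa-1)/\pi$. Rounding the corners symmetrically keeps the real part zero. The imaginary part still changes sign near $\kappa=1/4$, and so vanishes for some $\kappa$. With slight rounding, the whole drive satisfies

$$
|\dot\theta_{\mathbf i}|\le B\equiv5\pi/\tau_0.\tag{14}
$$

A completed window contributes to $\int z_{\mathbf i}^*z_{\mathbf j}\,d\tau$ exactly as the jump would. If both ions flip, or neither does, the integrand is constant. If only one flips, both integrals vanish.

In each cycle, the active intervals in which $\mathbf i$ and $\mathbf j$ share a tile contribute $T\lambda_\ell JK_{\mathbf{ij}}$ to the integrated hopping, where

$$
\lambda_\ell=(1-1/\ell)^2/E.\tag{15}
$$

It remains to show that nothing else accumulates in

$$
\Theta_{\mathbf{ij}}(t)=\int_0^t\big(J_{\mathbf{ij}}z_{\mathbf i}^*z_{\mathbf j}-\lambda_\ell JK_{\mathbf{ij}}\big)d\tau .
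$$

A complete cycle adds one term proportional to $w_{\mathbf i}w_{\mathbf j}$ from its idle intervals. It also adds one proportional to $w_{\mathbf b}w_{\mathbf b'}$ for each $\sigma$ that puts the ions in different tiles. All coefficients are independent of $m$, and have modulus at most $J_{\mathbf{ij}}T/\ell$.

For $\boldsymbol\Delta\ne0$, let $2^{\mu(\boldsymbol\Delta)}$ be the largest power of two that divides both components. With $\mu=\mu(\mathbf b-\mathbf b')$, the product $w_{\mathbf b}w_{\mathbf b'}$ changes sign with at least one of the digits $m_{2\mu}$, $m_{2\mu+1}$. It therefore sums to zero over each aligned run of $4^{\mu+1}$ cycles, and its partial sums have modulus at most $2\cdot4^\mu$.

The dipolar decay is fast enough to compensate for this growth:

$$
\sum_{\boldsymbol\Delta\ne0}\frac{4^{\mu(\boldsymbol\Delta)}}{|\boldsymbol\Delta|^3}\le\zeta\sum_{\mu\ge0}\frac{4^\mu}{8^\mu}=2\zeta,\qquad \zeta=\sum_{\boldsymbol\Delta\ne0}\frac1{|\boldsymbol\Delta|^3}<9.04.\tag{16}
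$$

The terms with $\mu\ge1$ sum to at most $\zeta$.

We can now bound the absolute row sums of $\Theta$, and hence its norm, after any number of complete cycles.

- Idle intervals contribute at most $4\zeta JT/\ell$.
- Pairs of tiles with $\mu=0$ contribute at most $2\zeta JT$, after summing over $\sigma$.
- For $\mu\ge1$, each nonzero component of $\mathbf b-\mathbf b'$ has modulus at least two, so $|\mathbf i-\mathbf j|\ge\ell|\mathbf b-\mathbf b'|/2$. A tile holds at most $\ell^2$ ions, so these pairs contribute at most $16\zeta JT/\ell$, again after summing over $\sigma$.

The total is at most $12\zeta JT$. An unfinished cycle adds at most $(\zeta+1)JT$ to the norm, and an unfinished window adds at most $2\zeta J\tau_0\le\zeta JT/32$. Thus, for every $N$ and every $t$,

$$
\|\Theta(t)\|\le119\,JT.\tag{17}
$$

The average hopping is exactly $\lambda_\ell JK$, and $\lambda_\ell$ tends to the optimum as $\ell$ increases.

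*v) Accuracy of the effective dynamics.—* We return to the full Hamiltonian (1), and assume $B\le\omega/2$. Following the usual inverse engineering of an oscillator [18], we set $\Omega_{\mathbf i}=\omega+\dot\theta_{\mathbf i}$ and choose

$$
\omega_{\mathbf i}^2=\Omega_{\mathbf i}^2-\Omega_{\mathbf i}^{1/2}\frac{d^2}{d\tau^2}\Omega_{\mathbf i}^{-1/2}.\tag{18}
$$

For $B\ll\omega$, this is $\omega_{\mathbf i}=\omega+\dot\theta_{\mathbf i}+O(B^3/\omega^2)$. Substitution shows that $u_{\mathbf i}=\rho_{\mathbf i}e^{-i\omega\tau}z_{\mathbf i}$, with $\rho_{\mathbf i}=\sqrt{\omega/\Omega_{\mathbf i}}$, is an exact mode function. While a pattern is held, $a_{\mathbf i}$ is the ordinary phonon operator up to a known phase.

By Eq. (2), the vector $(a,a^\dagger)$ evolves with a $2N\times2N$ matrix $S$ that obeys $S(0)=\mathbb 1$ and

$$
i\dot S=\mathcal LS,\qquad \mathcal L=\begin{pmatrix}A&P\\-P^*&-A^*\end{pmatrix},
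$$

where $A_{\mathbf{ij}}=J_{\mathbf{ij}}u_{\mathbf i}^*u_{\mathbf j}$ and $P_{\mathbf{ij}}=J_{\mathbf{ij}}u_{\mathbf i}^*u_{\mathbf j}^*$. The target evolution $S_0=e^{-i\mathcal L_0\tau}$ has $\mathcal L_0=\lambda_\ell J\,\mathrm{diag}(K,-K^*)$, and is unitary. Since $\rho_{\mathbf i}\rho_{\mathbf j}\le2$, we have $\|\mathcal L\|+\|\mathcal L_0\|\le(4\zeta+1)J\le38J$.

We also have $|\rho_{\mathbf i}\rho_{\mathbf j}-1|\le2B/\omega$, so setting all $\rho_{\mathbf i}=1$ changes $\mathcal L$ by at most $4\zeta JB/\omega$. The hopping block then equals $\lambda_\ell JK+\dot\Theta$. The pairing block becomes $P^0_{\mathbf{ij}}=J_{\mathbf{ij}}e^{i(2\omega\tau+\theta_{\mathbf i}+\theta_{\mathbf j})}$, which differs from the derivative of $[P^0(\tau)-P^0(0)]/(2i\omega)$ by at most $\zeta JB/\omega$. Hence $\mathcal L-\mathcal L_0=\dot Q+R$, with $Q(0)=0$ and

$$
\|Q\|\le119JT+\zeta J/\omega\le120JT,\qquad\|R\|\le46JB/\omega.
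$$

Integrating $\frac{d}{d\tau}(S_0^{-1}S)=-iS_0^{-1}(\dot Q+R)S$ by parts gives

$$
S_0^{-1}S-\mathbb 1=-iS_0^{-1}QS-i\int_0^tS_0^{-1}\big(R-i\mathcal L_0Q+iQ\mathcal L\big)S\,d\tau.
$$

Let $D$ be the maximum of $\|S-S_0\|$ on $[0,t]$. Then $\|S\|\le1+D$, and the identity implies $D\le\eta(1+D)$, with $\eta$ defined below. Whenever $\eta<1$,

$$
\|S(t)-S_0(t)\|\le\frac{\eta}{1-\eta},\qquad \eta=120JT(1+38Jt)+46\frac B\omega Jt.\tag{19}
$$

For $J\ll\omega/\ell^4$, the choice $B=\ell^2\sqrt{J\omega}$ gives $\eta=O\big(\ell^2\sqrt{J/\omega}\,(1+Jt)\big)$. This bound on the evolution of the phonon operators includes every dipolar and counter-rotating term. Neither the bound nor $B$ depends on the number of ions.

*vi) Aharonov-Bohm cages and other lattices.—* Equations (11) and (19) hold for any bounded sequences $X_n,Y_n$, with $E=\|K\|>0$. The limit $\lambda\le1/E$ also carries over, because the norm of $K$ on a finite array tends to $E$ as the array fills the lattice. The optimum is therefore $1/\|K\|$ for all these models. They include anisotropic hopping, fluxes that vary arbitrarily with $i_x+i_y$, and the honeycomb lattice in a uniform field, for which $Y_n=0$ at odd $n$.

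The rhombic ladder of Ref. [2] is the strip $n\in\{-1,0,1\}$. Its matrices $K(k)$ have three sites, and

$$
E^2=\max_k\big[4+2\cos k+2\cos(k+\Phi)\big]=8\cos^2(\Phi/4),\qquad|\Phi|\le\pi.
$$

The optimal amplitude in a long ladder is thus $J/[2\sqrt2\cos(\Phi/4)]$. At $\Phi=\pi$, the Aharonov-Bohm cages [19] have amplitude $J/2$, and no dipolar coupling is left in the effective Hamiltonian to let phonons escape.

We close with the experimental cost. For the coupling $J/2\pi=5$ kHz considered in Ref. [2], the optimal amplitudes are $1.8$ kHz on the square lattice at $\Phi=2\pi/3$, and $2.5$ kHz for the cages. The drive needs more control than a gradient and one pair of Raman beams. The patterns (10) require addressing of rows and antidiagonals, and the smooth drive requires addressing of single traps. The constants in Eq. (19) are worst-case values, too large to certify a small error at $\omega/J\sim10^3$. That bound establishes convergence uniformly in the size of the array, and we have not assessed the accuracy at present-day parameters.

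*Conclusions and Outlook.—* The edge of the Hofstadter butterfly sets the exact cost of turning a long-range ion array into a nearest-neighbor lattice in a magnetic field. An explicit drive attains this cost at every flux. In large arrays with white force noise, no rapid modulation of the trap frequencies that produces the same model has a better ratio of tunneling to heating.

Equation (12) requires only that the nearest-neighbor couplings are equal and that no other coupling vanishes. It therefore holds for any power law, for fermions, and in the presence of density interactions, which commute with the phase shifts. The optimum remains open for flux patterns with no translation symmetry, and for slow drives that exploit higher orders of the Floquet expansion.
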